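# Many Cooper pairs in the Russian Doll Model: phase structure and Fock-space fractality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the eigenstates of the Russian Doll Model (RDM) with $N$ levels, hopping $N^{-\gamma}$ and $M$ interacting Cooper pairs, with or without diagonal disorder. Its fractal dimensions have so far been known for one pair. For $M=N^\alpha$ and $\gamma<1$ we obtain the Fock-space dimensions $D_q=\min\{1,(1-\gamma)/(1-\alpha)\}$ for all $q\ge 1/2$. The formula is proved for almost all eigenstates when $\alpha<1/2$, and for a family containing a fraction $e^{-o(M)}$ of them when $\alpha<1$. The main tool is a Hadamard-type inequality for Bethe wave functions. A second argument, which does not use Bethe roots, applies to almost all eigenstates at every filling, including half filling. It gives the matching upper bound on $D_1$ and shows that the pair density is frozen for $\gamma>1$, fractal for $\alpha<\gamma<1$ and uniform for $\gamma<\alpha$. Adding pairs therefore leaves the localization transition at $\gamma=1$ and moves the delocalization transition from $\gamma=0$ to $\gamma=\alpha$.

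## 1 Introduction

The RDM is a pairing Hamiltonian in which a phase $\theta$ breaks time reversal. It was proposed as an example of a cyclic renormalization group [1]. It is integrable, because its Hamiltonian belongs to the commuting family of a twisted inhomogeneous XXX chain [2].

Fractal one-pair eigenstates, similar to those of the Rosenzweig–Porter ensemble [3], were found in a disordered version of the model in [4]. Gorsky and Liubimov [5] then showed that the one-pair eigenstates have an exactly Lorentzian profile. They obtained three phases: localized for $\gamma>1$, fractal with $D_q=1-\gamma$ for $0<\gamma<1$, and delocalized for $\gamma<0$. In [6] they related these phases to the number of renormalization group cycles. Both papers treat one pair and leave the many-pair eigenstates as an open problem.

Some related many-body results are available. Typical eigenstates of the Richardson limit were studied numerically in [7]. For free fermions in a sublinear potential, Kumar, Tiwari, Khaymovich and Sharma [8] estimated the Fock-space dimension by assuming uniform spreading inside blocks of sites, and supported the estimate numerically. Our formula agrees with this kind of counting. Here it is proved for an interacting model.

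The difficulty is that an $M$-pair amplitude is a sum of $M!$ terms carrying scattering phases. When many pairs overlap, the triangle inequality loses a power of $N$ per pair, which changes $D_q$. For free fermions the loss is avoided by Hadamard's inequality for determinants. We prove an analogue for the XXX scattering matrix. It uses the Zamolodchikov–Faddeev algebra [9], whose general operator bound grows as the square root of the particle number [10]. For test functions supported in a short interval of rapidities, we obtain a bound independent of the particle number.

Section 2 recalls the model and fixes the notation. Section 3 describes the phase structure with $M$ pairs. Section 4 discusses the scope of the results, and Section 5 summarizes them. All proofs are in the Appendix.

## 2 Overview of the model

Let $b_j^\dagger,b_j$ be hard-core boson operators for a pair on level $j$, and let $n_j=b_j^\dagger b_j$. With the conventions of [5],

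$$
H=\sum_{j=1}^N(\varepsilon_j-x)n_j-r\sum_{j\ne k}e^{i\theta\,\mathrm{sign}(j-k)}b_j^\dagger b_k,\qquad x+iy=re^{i\theta},\quad r=N^{-\gamma}. \tag{1}
$$

The parameters $\gamma$ and $\theta\in(0,\pi)$ are fixed as $N\to\infty$. The levels $\varepsilon_j\in[0,1]$ are distinct and may be listed in any order. For $\gamma<1$ we assume:

**(L)** Every subinterval of $[0,1]$ of length $\ell\ge N^{-1}\ln^2N$ contains between $c_0N\ell$ and $C_0N\ell$ levels.

Equidistant levels satisfy (L). Independent levels with a density bounded above and below satisfy it with probability tending to one.

We consider $1\le M\le N/2$ pairs and write

$$
d=\binom NM,\qquad \nu=\frac MN,\qquad \lambda=\ln N,\qquad K=N\min(y,1),\qquad \eta=2y,\qquad \kappa=e^{-2i\theta}.
$$

Thus $K$ is the order of the number of levels under one Lorentzian. Constants $c,C>0$ depend only on $\gamma$, $\theta$ and the constants describing the levels, and $N$ is always large.

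### 2.1 Conserved operators

Let $P_{jk}$ exchange two sites, and let $0$ label an auxiliary site. Define

$$
R_{jk}(u)=\frac{u+i\eta P_{jk}}{u+i\eta},\qquad T(u)=R_{0N}(u-\varepsilon_N)\cdots R_{01}(u-\varepsilon_1),\qquad t(u)=T_{00}(u)+\kappa T_{11}(u).
$$

The indices of $T$ are the outgoing and incoming occupations of the auxiliary site. The operators $t(u)$ commute. At fixed $M$, the coefficient of $u^{-2}$ in $t(u)$ is $-i\eta(1-\kappa)H$ plus a constant [2].

At $u=\varepsilon_j$ one obtains Yang's operators [11],

$$
U_j=t(\varepsilon_j)=R_{j,j-1}\cdots R_{j1}\;\kappa^{n_j}\,R_{jN}\cdots R_{j,j+1},\qquad R_{jk}=R_{jk}(\varepsilon_j-\varepsilon_k). \tag{2}
$$

Every factor is unitary. The $U_j$ determine $t(u)$ by polynomial interpolation.

By an *eigenstate* we mean a normalized common eigenvector, $U_j\psi=\Lambda_j\psi$. It is also an eigenvector of $H$. We fix any orthonormal basis of eigenstates and denote the average over it by $\langle\!\langle\cdot\rangle\!\rangle$. *Almost all* means all but $o(d)$ members of this basis.

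### 2.2 Bethe states with real roots

Put

$$
\Phi(E)=\sum_{j=1}^N\Big(\pi+2\arctan\frac{E-\varepsilon_j}{y}\Big),\qquad \Theta(u)=2\arctan\frac u\eta .
$$

For real roots, the logarithmic Bethe equations are

$$
\Phi(E_a)-\sum_{b\ne a}\big[\pi+\Theta(E_a-E_b)\big]=2\theta+2\pi I_a,\qquad I_a\in\mathbb Z. \tag{3}
$$

The Gaudin matrix $G$ is the Jacobian of the left side:

$$
G_{aa}=\Phi'(E_a)-\sum_{b\neq a}\Theta'(E_a-E_b),\qquad G_{ab}=\Theta'(E_a-E_b)\quad(a\ne b).
$$

Define also

$$
f_{ab}=\frac{E_b-E_a+i\eta}{E_b-E_a},\qquad s_{ab}=\frac{f_{ab}}{|f_{ab}|},\qquad 
\phi_j(E)=\frac{\sqrt{2y}}{E-\varepsilon_j+iy}\prod_{k<j}\frac{E-\varepsilon_k-iy}{E-\varepsilon_k+iy}.
$$

Here $\phi_j$ is the one-pair solution of [5], and $\sum_j|\phi_j(E)|^2=\Phi'(E)$.

We use three standard facts about the vector $\prod_aT_{01}(E_a-iy)|0\rangle$, for distinct real roots solving (3).

- It satisfies $U_j\psi=\Lambda_j\psi$ with $\Lambda_j=\prod_a\frac{E_a-\varepsilon_j+iy}{E_a-\varepsilon_j-iy}$ [12].
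- Its component at $j_1<\dots<j_M$ is $(i\sqrt\eta)^M\sum_{\tau\in S_M}\prod_{k<l}f_{\tau_k\tau_l}\prod_k\phi_{j_k}(E_{\tau_k})$ [12, 13].
- Its squared norm is $\eta^M\prod_{a<b}|f_{ab}|^2\,|\det G|$. This is the Gaudin–Korepin formula [14]. It gives the Hermitian norm because, for real $E$, the operator $T_{01}(E-iy)^\dagger$ equals $T_{10}(E-iy)$ up to a phase.

When $\det G>0$, the normalized eigenstate is therefore

$$
\psi(j_1,\dots,j_M)=\frac1{\sqrt{\det G}}\sum_{\tau\in S_M}\prod_{k<l}s_{\tau_k\tau_l}\prod_{k=1}^M\phi_{j_k}(E_{\tau_k}). \tag{4}
$$

## 3 Phase structure with $M$ pairs

### 3.1 Fractal dimensions in Fock space

Let $\sigma$ run over the $d$ configurations of pairs. The participation entropies and fractal dimensions are

$$
S_q=\frac1{1-q}\ln\sum_\sigma|\psi(\sigma)|^{2q},\qquad D_q=\frac{S_q}{\ln d},
$$

with the usual limits at $q=1$ and $q=\infty$. The entropy $S_q$ is nonincreasing in $q$.

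**Theorem 1.** *Let $\gamma<1$, assume (L), and let $M\le N/\lambda^2$. There is an orthonormal family $\mathcal F$ of eigenstates with*

$$
|\mathcal F|\ge(1-C/\lambda)\,e^{-C\lambda M^2/N}\,d \tag{5}
$$

*such that, for every $\psi\in\mathcal F$ and every $q\in[\tfrac12,\infty]$,*

$$
\Big|S_q-M\ln\min\Big(K,\frac NM\Big)\Big|\le CM\ln\ln N. \tag{6}
$$

*If $M^2\ln N=o(N)$, then (6) holds for almost all eigenstates.*

For $M=N^{\alpha+o(1)}$ with $0\le\alpha<1$ we have $\ln d=(1-\alpha+o(1))M\ln N$. Hence

$$
\boxed{\,D_q\to\min\Big\{1,\ \frac{1-\gamma}{1-\alpha}\Big\},\qquad q\ge\tfrac12 .\,} \tag{7}
$$

At $M=1$ this is the result of [5]. The two branches have a simple meaning. Each pair spreads over $K$ levels, but it cannot contribute more entropy than $\ln(N/M)$, the logarithm of the number of levels per pair.

The proof bounds $S_{1/2}$ from above and $S_\infty$ from below. The lower bound rests on the following inequality. Divide the real line into intervals of length $y$, called *windows*. For $F\in\mathbb C^M$ put

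$$
\|F\|_*=\sum_{\text{windows }W}\Big(\sum_{a:\,E_a\in W}|F(a)|^2\Big)^{1/2}.
$$

**Lemma 1.** *For any distinct real $E_1,\dots,E_M$ and any $F_1,\dots,F_M\in\mathbb C^M$,*

$$
\Big|\sum_{\tau\in S_M}\prod_{k<l}s_{\tau_k\tau_l}\prod_{k=1}^MF_k(\tau_k)\Big|\le\Big(\frac2{\sqrt3}\Big)^M\prod_{k=1}^M\|F_k\|_* . \tag{8}
$$

The roots need not satisfy the Bethe equations. Inside a window, the sum obeys the same bound as a determinant, up to a constant per pair.

### 3.2 Pair density at arbitrary filling

Let $p_j=\langle\psi|n_j|\psi\rangle$ and $N_*=\min(N,MK)$. The next theorem makes no assumption about the Bethe roots.

**Theorem 2.**

*(a) For every $N$ and $M$, every eigenstate satisfies*

$$
p_j\le p_k\exp\Big(2\,\mathrm{arsinh}\frac{|\varepsilon_j-\varepsilon_k|}{2y}\Big). \tag{9}
$$

*If $\gamma<1$ and (L) holds, then almost all eigenstates have the following properties.*

*(b) Every set of levels that carries half of the total density $M$ has at least $N_*/\lambda$ elements. Some set of at most $\lambda^6N_*$ levels carries density $M-o(M)$.*

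*(c) $S_1\le M\ln\min(K,N/M)+CM\ln\ln N$.*

*(d) If $\nu K\to\infty$, then $\sum_j|p_j-\nu|=o(M)$.*

Inequality (9) is the Harnack inequality for positive harmonic functions in the upper half-plane, evaluated at the points $\varepsilon_j+iy$. Its constant is the best one for Lorentzians of width $y$. This property of the one-pair profile thus survives exactly in every interacting eigenstate.

For $M=N^{\alpha+o(1)}$ with $0\le\alpha\le1$, part (b) says that the density occupies $N^{\min(1,\,1+\alpha-\gamma)+o(1)}$ levels.

### 3.3 Localized phase

**Theorem 3.** *Let $\gamma>1$. Let the levels be equidistant, or independent with a bounded density. For any $1\le M\le N/2$, almost all eigenstates satisfy*

$$
\sum_jp_j(1-p_j)=o(M),\qquad D_q\to0\quad(q\ge1).
$$

*For random levels this holds with probability tending to one.*

Theorems 2 and 3 give three phases for almost all eigenstates, at every $0\le\alpha\le1$:

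- **Localized, $\gamma>1$.** The occupations are frozen at $0$ or $1$.
- **Fractal, $\alpha<\gamma<1$.** The density occupies $N^{1+\alpha-\gamma+o(1)}$ levels, and $D_1\le(1-\gamma)/(1-\alpha)+o(1)$, which is below one.
- **Delocalized, $\gamma<\alpha$.** The density occupies $N^{1-o(1)}$ levels, and it is asymptotically uniform if $M\to\infty$.

At finite filling the fractal interval closes. There is then a single transition, at $\gamma=1$, from frozen to uniform density.

## 4 Discussion

The statements about the density, and the upper bound on $S_1$, cover almost all eigenstates at every filling. The lower bound on $S_q$ has a narrower scope. It covers almost all eigenstates for $\alpha<1/2$. For $1/2\le\alpha<1$ it is proved only for $\mathcal F$. This family has the same exponential size as the whole sector up to a factor $e^{-o(M)}$, but it need not contain a typical state.

In that range one expects typical states to contain some complex roots, which Lemma 1 does not cover. We expect (7) to hold for them, but we have not proved it. We also do not determine the Fock-space dimension at finite filling with $\gamma<1$, the moments with $q<1/2$, or the critical line $\gamma=1$.

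Under the Bethe/gauge correspondence [15], $M$ counts vortex strings. If the interpretation conjectured in [5] is correct, our results suggest that BPS fractality persists for up to about $N^\gamma$ strings. None of the proofs depends on that interpretation.

## 5 Conclusion

- The fractal phase of the RDM survives interactions among a number of pairs that grows as a power of $N$. It occupies the interval $\alpha<\gamma<1$.
- In the range of Theorem 1, the Fock-space dimension is $\min\{1,(1-\gamma)/(1-\alpha)\}$ for all $q\ge1/2$.
- Localization sets in at $\gamma=1$ for every filling, in both the clean and the disordered model.

## 6 Appendix

### 6.1 Proof of Lemma 1

Take an orthonormal basis $|A\rangle$ indexed by the subsets $A\subset\{1,\dots,M\}$. Define

$$
Z_a|A\rangle=\prod_{b\in A\setminus a}s_{ab}\;|A\setminus a\rangle\quad\text{if }a\in A,\qquad Z_a|A\rangle=0\quad\text{otherwise},
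$$

and put $Z(F)=\sum_aF(a)Z_a$. The sum in (8) equals

$$
\langle\emptyset|Z(F_M)\cdots Z(F_1)|\{1,\dots,M\}\rangle .
$$

By the triangle inequality over windows, it suffices to prove $\|Z(F)\|\le(2/\sqrt3)\|F\|_2$ for $F$ supported in one window.

Since $s_{ba}=\overline{s_{ab}}$, acting on basis vectors gives

$$
Z_aZ_b^\dagger=s_{ab}^2Z_b^\dagger Z_a\quad(a\ne b),\qquad Z_aZ_a^\dagger=1-Z_a^\dagger Z_a .
$$

Both cases are contained in

$$
Z_aZ_b^\dagger=\delta_{ab}+\frac{E_b-E_a+i\eta}{E_b-E_a-i\eta}\,Z_b^\dagger Z_a,\qquad
\frac{E_b-E_a+i\eta}{E_b-E_a-i\eta}=1-2\int_0^\infty\eta e^{-\eta t}e^{it(E_a-E_b)}\,dt .
$$

Let $E_*$ be the centre of the window, and put $F^t(a)=e^{it(E_a-E_*)}F(a)$. For unit vectors $F$ and $v$ we obtain

$$
\|Z(F)^\dagger v\|^2=1+\|Z(F)v\|^2-2\int_0^\infty\eta e^{-\eta t}\|Z(F^t)v\|^2\,dt. \tag{10}
$$

Let $\mu$ be the maximum of $\|Z(F)\|$ over unit vectors $F$ supported in the window. It is finite because the space is finite-dimensional. Write $z=\|Z(F)v\|$. Since $\|F^t-F\|_2\le ty/2$, we have $\|Z(F^t)v\|\ge z-\mu ty/2$, and hence

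$$
\|Z(F^t)v\|^2\ge z^2-z\mu ty .
$$

Substituting into (10) and using $\eta=2y$ gives

$$
\|Z(F)^\dagger v\|^2\le1-z^2+z\mu\le1+\mu^2/4 .
$$

Maximizing over $v$ and $F$ yields $\mu^2\le4/3$. ∎

### 6.2 Real solutions and their norms

**Existence.** Choose integer labels $0\le I_1<\dots<I_M\le N-M$. We use the variational method of Yang and Yang [16]. Let $\widehat\Phi'=\Phi$ and $\widehat\Theta'=\Theta$, with $\widehat\Theta$ even. Equations (3) are the critical point equations of

$$
Y=\sum_a\Big[\widehat\Phi(E_a)-\big(2\theta+2\pi I_a+\pi(M-1)\big)E_a\Big]-\sum_{a<b}\widehat\Theta(E_a-E_b).
$$

Only the linear term is not symmetric in the roots, so sorting them in increasing order does not increase $Y$. For sorted roots and fixed $N$,

$$
Y=\sum_a\Big[2\pi N\max(E_a,0)-\big(2\theta+2\pi(I_a+a-1)\big)E_a\Big]+O\Big(\sum_a\ln(2+|E_a|)\Big).
$$

Each coefficient $2\theta+2\pi(I_a+a-1)$ lies strictly between $0$ and $2\pi N$. Thus $Y\to+\infty$ at infinity, and $Y$ has a sorted global minimizer. This minimizer solves (3).

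Subtract two of the equations (3). Since $\Theta$ is increasing and $\Theta(0)=0$, for $a<b$ we get

$$
\Phi(E_b)-\Phi(E_a)=2\pi(I_b-I_a)+\sum_{c=1}^M\big[\Theta(E_b-E_c)-\Theta(E_a-E_c)\big]\ge2\pi(I_b-I_a). \tag{11}
$$

In particular, the roots are distinct. From $0<\pi+\Theta<2\pi$ we also get

$$
\Phi(E_a)\ge2\pi I_a,\qquad 2\pi N-\Phi(E_a)\ge2\pi(N-M-I_a). \tag{12}
$$

**The Gaudin determinant.** For all real $E,E'$,

$$
\Theta'(E-E')\,|\Phi(E)-\Phi(E')|\le16\pi\,\Phi'(E). \tag{13}
$$

It suffices to check this for each level separately. With $s=(E-\varepsilon_j)/y$ and $t=(E'-\varepsilon_j)/y$, the claim becomes

$$
\frac{4(1+s^2)\,|\arctan s-\arctan t|}{(s-t)^2+4}\le16\pi .
$$

If $|s-t|\le|s|/2$, the difference of arctangents is at most $4|s-t|/(1+s^2)$, so the left side is at most $4$. Otherwise $1+s^2\le4((s-t)^2+4)$, and the difference of arctangents is at most $\pi$. This proves (13).

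Now suppose that

(i) consecutive labels differ by at least $g=\lceil64(1+\lambda)\rceil$.

Then (11) and (13) give

$$
\sum_{b\ne a}\Theta'(E_a-E_b)\le\Phi'(E_a)\sum_{b\ne a}\frac8{g|a-b|}\le\frac14\Phi'(E_a).
$$

The symmetric matrix $G-\frac12\mathrm{diag}\,\Phi'(E_a)$ is therefore diagonally dominant with positive diagonal, and so is positive semidefinite. It follows that

$$
\det G\ge2^{-M}\prod_a\Phi'(E_a). \tag{14}
$$

### 6.3 The family $\mathcal F$

Let $\mathcal F$ contain one state (4) for each label set that satisfies (i) and the following two conditions:

(ii) every interval of length $K$ contains at most $40(\nu K+\lambda)$ labels;

(iii) at most $M/\lambda$ labels lie within $N/\lambda^2$ of $0$ or of $N-M$.

**Counting.** The substitution $I_a=I'_a+(g-1)(a-1)$ identifies the sets satisfying (i) with the $M$-element subsets $I'$ of $\{0,\dots,N'-1\}$. Here $N'=N-g(M-1)\ge N/2$. The substitution does not decrease distances between labels or distances to the endpoints. It is therefore enough to check (ii) and (iii) for $I'$ in its own range.

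Choose $I'$ uniformly. A given interval of length $K$ contains at least $k$ labels with probability at most $(4e\nu K/k)^k$. For $k\ge40(\nu K+\lambda)$ this is at most $e^{-k}\le N^{-40}$. By a union bound, (ii) fails with probability at most $N^{-39}$.

The expected number of labels counted in (iii) is at most $5M/\lambda^2$. By Markov's inequality, (iii) fails with probability at most $5/\lambda$. Finally,

$$
\binom{N'}M\Big/\binom NM\ge\Big(1-\frac{gM}{N-M}\Big)^M\ge e^{-C\lambda M^2/N}.
$$

This proves (5).

**Orthogonality.** The ordered roots determine the labels through (3). Different label sets thus give different polynomials $Q(u)=\prod_a(u-E_a)$, and the eigenvalues are $\Lambda_j=Q(\varepsilon_j-iy)/Q(\varepsilon_j+iy)$.

Suppose $Q_1$ and $Q_2$ give the same $\Lambda_j$ for all $j$. Then

$$
Q_1(u-iy)Q_2(u+iy)-Q_1(u+iy)Q_2(u-iy)
$$

has $N>2M$ zeros and vanishes identically. The rational function $Q_1/Q_2$ is then periodic, hence constant, so $Q_1=Q_2$. The members of $\mathcal F$ therefore have distinct joint eigenvalues and are orthogonal.

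At most $d-|\mathcal F|$ of them lie in degenerate joint eigenspaces. Every eigenbasis thus contains, up to phases, at least $2|\mathcal F|-d$ members of $\mathcal F$. This number is $(1-o(1))d$ when $M^2\lambda=o(N)$.

### 6.4 Evaluation of the fractal dimensions

By (L), an interval of length $y$ contains at most $CK$ levels. Summing over windows gives, for every real $E$,

$$
y\Phi'(E)\le CK,\qquad \sum_j\frac y{|E-\varepsilon_j+iy|}\le CK\lambda. \tag{15}
$$

Call a root *central* if it lies in $[-y\lambda^2,\,1+y\lambda^2]$, and *outer* otherwise. At least $cK$ levels lie within distance $y(\lambda^2+1)$ of a central root. For such a root,

$$
y\Phi'(E_a)\ge cK\lambda^{-4}. \tag{16}
$$

For an outer root, either $\Phi(E_a)$ or $2\pi N-\Phi(E_a)$ is at most $2N/\lambda^2$. By (12) and (iii), the number $m_0$ of outer roots is at most $M/\lambda$.

By (11) and (15), the labels of the roots in one window lie in an interval of length $CK$. By (ii), each window therefore contains at most $C(\nu K+\lambda)$ roots.

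Put $F_j(a)=\phi_j(E_a)/\sqrt{\Phi'(E_a)}$, so that $\sum_j|F_j(a)|^2=1$. Equations (4) and (14) give

$$
|\psi(j_1,\dots,j_M)|\le2^{M/2}\Big|\sum_\tau\prod_{k<l}s_{\tau_k\tau_l}\prod_kF_{j_k}(\tau_k)\Big|. \tag{17}
$$

**Upper bound.** Take absolute values term by term in (17) and sum over configurations:

$$
\sum_\sigma|\psi(\sigma)|\le2^{M/2}\prod_a\sum_j|F_j(a)| .
$$

By (15) and (16), a central root contributes a factor of at most $C\lambda^3\sqrt K$. An outer root contributes at most $\sqrt N$, and $N^{m_0}\le e^M$. Hence

$$
S_{1/2}\le M\ln K+CM\ln\lambda .
$$

We also have $S_{1/2}\le\ln d\le M\ln(eN/M)$.

**Lower bound.** Split $F_j=F_j^{\rm cen}+F_j^{\rm out}$ according to the type of root. For a central root lying $m$ windows away from $\varepsilon_j$, (16) gives

$$
|F_j(a)|^2\le\frac{C\lambda^4}{K(1+m)^2}.
$$

The central interval meets at most $N$ windows. Using the bound on the number of roots per window, we obtain

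$$
\|F_j^{\rm cen}\|_*\le C\lambda^3\sqrt{\frac{\nu K+\lambda}K}\le X,\qquad X=C\lambda^4\sqrt{\nu+K^{-1}},
$$

where we take $C\ge1$. Also $\|F_j^{\rm out}\|_*\le m_0$.

Expand (17) multilinearly. A term can be nonzero only if exactly $m_0$ of its arguments are outer parts. Lemma 1 then gives

$$
|\psi(\sigma)|\le C^M\binom M{m_0}m_0^{m_0}X^{M-m_0}\le C^M\Big(\frac{eM}X\Big)^{m_0}X^M .
$$

Since $X\ge N^{-1/2}$ and $m_0\le M/\lambda$, the middle factor is at most $C^M$. Thus

$$
\max_\sigma|\psi(\sigma)|^2\le\big[C\lambda^8(\nu+K^{-1})\big]^M,
$$

which gives $S_\infty\ge M\ln\min(K,N/M)-CM\ln\lambda$.

For $q\ge1/2$ we have $S_\infty\le S_q\le S_{1/2}$. This proves Theorem 1. ∎

### 6.5 Spreading of the density

**Proof of Theorem 2(a).** Apply the factors of (2) to $\psi$ one at a time. For $k\ne j$, the operator $n_k$ commutes with every factor except $R_{jk}$. The final vector is $\Lambda_j\psi$. Hence $\langle n_k\rangle=p_k$ both before and after $R_{jk}$ acts.

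The factor $R_{jk}$ conserves $n_j+n_k$, so it also leaves $\langle n_j\rangle$ unchanged. The same is true of $\kappa^{n_j}$. Therefore $\langle n_j\rangle=p_j$ at every stage.

Let $\chi$ be the vector on which $R_{jk}$ acts, and put $u=\varepsilon_j-\varepsilon_k$. Then

$$
i\eta P_{jk}n_j\chi=(u+i\eta)\,n_kR_{jk}\chi-u\,n_k\chi .
$$

Taking norms gives $\eta\sqrt{p_j}\le(\sqrt{u^2+\eta^2}+|u|)\sqrt{p_k}$, which is (9).

**Proof of (d) and the first half of (b).** We combine (9) with the variance argument for weak eigenstate thermalization [17].

Let $0<\rho\le1$ with $\rho K\ge2\lambda^2$. Divide $[0,1]$ into cells whose lengths lie between $\frac12\rho\min(y,1)$ and $\rho\min(y,1)$. By (L), a cell contains $k\ge c\rho K$ levels.

Let $\bar p$ be the mean of $p_j$ over a cell. By (9), $e^{-\rho}\bar p\le p_j\le e^\rho\bar p$ in that cell. Jensen's inequality and the variance of the hypergeometric distribution give

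$$
\langle\!\langle(\bar p-\nu)^2\rangle\!\rangle\le\frac1d\,\mathrm{Tr}\Big(\frac1k\sum_{j\in\text{cell}}n_j-\nu\Big)^2\le\frac\nu k .
$$

Taking $\rho=1$ yields $\langle\!\langle\sum_jp_j^2\rangle\!\rangle\le CM^2/N_*$. Almost all eigenstates therefore have $\sum_jp_j^2\le\lambda M^2/(4N_*)$. The first half of (b) follows by Cauchy–Schwarz.

When $\nu K\to\infty$, take $\rho=(\nu K)^{-1/3}$. Then

$$
\langle\!\langle|p_j-\nu|\rangle\!\rangle\le2\rho\nu+\sqrt{\nu/k}\le C\nu(\nu K)^{-1/3}.
$$

Summing over $j$ and applying Markov's inequality proves (d).

### 6.6 Concentration of the density

We prove (c) and the second half of (b). If $\nu K>\lambda^{-4}$, they follow by taking the set of all levels and using $S_1\le\ln d$. Assume from now on that $\nu K\le\lambda^{-4}$, so that $N_*=MK$.

Put

$$
w_{jk}=\frac{2\eta}{|\varepsilon_j-\varepsilon_k+i\eta|}=\|R_{jk}-1\|,\qquad \delta_j(\sigma)=\sum_{k\in\sigma\setminus j}w_{jk}.
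$$

Let $\sigma$ be uniform, conditioned either on $j\in\sigma$ or on $j\notin\sigma$. By (15), the mean of $\delta_j$ is at most $C\nu K\lambda\le C\lambda^{-3}$.

For given $j$ and $\sigma$, let $V$ be the product (2) with the factors $R_{jk}$, $k\in\sigma\setminus j$, deleted. It is unitary, and $\|U_j-V\|\le\delta_j(\sigma)$.

**Size of the set.** Define

$$
J(\psi)=\{j:\ |\Lambda_j-1|>\lambda^{-2}\}.
$$

If $j\notin\sigma$, then $V|\sigma\rangle=|\sigma\rangle$, so $\|(U_j-1)|\sigma\rangle\|^2\le2\delta_j$. If $j\in\sigma$, this squared norm is at most $4$. Evaluating the trace in the configuration basis gives $\langle\!\langle|\Lambda_j-1|^2\rangle\!\rangle\le C\nu K\lambda$. Hence

$$
\langle\!\langle|J|\rangle\!\rangle\le CMK\lambda^5. \tag{18}
$$

**Density outside the set.** Let $\Pi_j$ be the spectral projection of $U_j$ onto $|\Lambda_j-1|\le\lambda^{-2}$. Then

$$
\langle\!\langle p_j\mathbf 1_{j\notin J}\rangle\!\rangle=\frac1d\sum_{\sigma\ni j}\|\Pi_j|\sigma\rangle\|^2. \tag{19}
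$$

All but a fraction $C/\lambda$ of the configurations in this sum have $\delta_j\le\lambda^{-2}$. Fix such a configuration. No other pair lies within distance $y$ of $\varepsilon_j$, since it would contribute more than $1$ to $\delta_j$. Thus $V$ contains $K'\ge cK$ factors $R_{jk}$ with $|\varepsilon_j-\varepsilon_k|\le y$. In each of them, the amplitude for a pair on $j$ to stay on $j$ has modulus at most $5^{-1/2}$.

Starting from $|\sigma\rangle$, the operator $V$ moves only the pair initially on $j$. Expand $\langle\sigma|V^m|\sigma\rangle$ as a sum over paths of this pair. A path is determined by its position after each application of $V$, so there are at most $N^m$ paths.

A path that returns to $j$ must get past every factor $R_{jk}$. It does so either by staying on $j$, or by being deposited on $k$ and collected in a later application of $V$. There is at most one deposit per application. The path therefore stays on $j$ at no fewer than $K'-m$ of the nearby factors. All other amplitudes have modulus at most one, so

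$$
|\langle\sigma|V^m|\sigma\rangle|\le N^m5^{-(K'-m)/2}\le\lambda^{-1}\qquad(1\le m\le\lambda).
$$

The last step uses that $K$ grows as a power of $N$.

Let $L=\lfloor\lambda\rfloor$. We have $\|\Pi_j(U_j^m-1)\|\le m\lambda^{-2}$ and $\|U_j^m-V^m\|\le m\lambda^{-2}$. Therefore

$$
\|\Pi_j|\sigma\rangle\|\le\Big\|\frac1L\sum_{m=0}^{L-1}V^m|\sigma\rangle\Big\|+2L\lambda^{-2}\le C\lambda^{-1/2}.
$$

Substituting into (19) gives $\langle\!\langle\sum_{j\notin J}p_j\rangle\!\rangle\le CM/\lambda$. Together with (18) and Markov's inequality, this shows that almost all eigenstates satisfy

$$
|J|\le MK\lambda^6,\qquad \sum_{j\notin J}p_j\le\frac{M\ln\lambda}\lambda .
$$

This completes (b).

**Entropy.** Let $h$ be the binary entropy. Subadditivity gives

$$
S_1\le\sum_jh(p_j)\le\sum_jp_j\ln(e/p_j).
$$

Apply concavity separately on $J$ and on its complement:

$$
S_1\le M\ln(eK\lambda^6)+\frac{M\ln\lambda}\lambda\ln(eN\lambda)\le M\ln K+CM\ln\lambda .
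$$

This proves (c) and completes Theorem 2. ∎

### 6.7 Proof of Theorem 3

For an eigenstate,

$$
\|(U_j-\kappa^{n_j})\psi\|^2=(1-p_j)|\Lambda_j-1|^2+p_j|\Lambda_j-\kappa|^2\ge4\sin^2\theta\;p_j(1-p_j).
$$

Use the normalized Hilbert–Schmidt norm $\|O\|_{\rm HS}^2=d^{-1}\mathrm{Tr}\,O^\dagger O$ on the $M$-pair sector. The operator $R_{jk}-1$ is a multiple, of modulus $w_{jk}$, of the projection $(1-P_{jk})/2$. The normalized trace of this projection is at most $\nu$.

Telescoping the unitary factors in (2) gives

$$
\|U_j-\kappa^{n_j}\|_{\rm HS}\le\sqrt\nu\sum_{k\ne j}w_{jk}.
$$

We also have $\langle\!\langle p_j(1-p_j)\rangle\!\rangle\le\langle\!\langle p_j\rangle\!\rangle=\nu$. Combining the two bounds,

$$
\langle\!\langle p_j(1-p_j)\rangle\!\rangle\le C\nu\min\Big\{1,\Big(\sum_{k\ne j}w_{jk}\Big)^2\Big\}\le C\nu\sum_{k\ne j}w_{jk}.
$$

For equidistant levels the last sum is at most $CN^{1-\gamma}\lambda$. For independent levels with bounded density, the same bound holds for its expectation. Since $\gamma>1$, Markov's inequality gives a sequence $\zeta\to0$ such that almost all eigenstates satisfy

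$$
\sum_j\min(p_j,1-p_j)\le2\sum_jp_j(1-p_j)\le\zeta M .
$$

By subadditivity and concavity,

$$
S_1\le Nh(\zeta\nu)\le\zeta M\ln\frac e{\zeta\nu}=o(\ln d),
$$

because $\ln d\ge M\ln(1/\nu)$ and $\nu\le1/2$. Monotonicity in $q$ finishes the proof. ∎
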